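\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{A Short Proof of Interface Growth for Unstable Gravity Stokes Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gancedo, Granero-Belinch\'on, Hu, Salguero and Yao proved that the length or the curvature of a symmetric interface between two Stokes fluids grows algebraically when the heavier fluid is on top. We give a short proof of their theorem, whose geometric part rests on the pigeonhole principle and Rolle's theorem. The proof needs only one reflection symmetry. It shows that the total time during which the length and the curvature are both at most $\lambda$ is $O(\lambda^{17})$.
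\end{abstract}

\section{Introduction}

This paper concerns the long-time behavior of two incompressible fluids of equal viscosity, driven by gravity and separated by a sharp interface. When inertia is neglected, their motion obeys the Stokes-Transport system
\begin{equation}\label{eq:ST}
\begin{cases}
-\Delta u+\nabla p=-(0,\rho)^T,\\
\nabla\cdot u=0,\\
\p_t\rho+\nabla\cdot(u\rho)=0,
\end{cases}
\qquad\text{in }\T\times\R,
\end{equation}
where $\T=\R/2\pi\Z$ and $u$ vanishes as $|x_2|\to\infty$. By an \emph{interface} we mean an embedded regular closed curve that winds once around the cylinder $\T\times\R$. The interface $\Gamma_t$ separates an upper region $\Omega^+(t)$ from a lower region $\Omega^-(t)$, and the density is constant in each of them. We consider the unstable regime, in which the upper fluid is the heavier one. After modifying the pressure and rescaling time, we may take $\rho=\pm1$ in $\Omega^\pm(t)$.

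The Stokes-Transport system arises as a model of sedimentation \cite{Hofer,Mecherbet}, and its patch solutions in the plane were studied by Grayer II \cite{Grayer}. In the present setting, Gancedo, Granero-Belinch\'on \& Salguero \cite{GGS1,GGS2} proved that the problem is globally well-posed for either ordering of the densities. It is then natural to ask what happens, as $t\to\infty$, to the length $L(t)$ of $\Gamma_t$ and to its maximal curvature $\calK(t):=\max_{\Gamma_t}|\kappa|$.

An answer was given by Gancedo, Granero-Belinch\'on, Hu, Salguero \& Yao \cite[Theorem 1.1]{GGHSY}. They consider $C^{2,\gamma}$ interfaces $\Gamma_0\neq\{x_2=0\}$ that are symmetric both about the origin and about the lines $x_1=\pm\frac\pi2$, and they prove that
\begin{equation}\label{eq:old}
\limsup_{t\to\infty}\,t^{-\frac1{17}+\epsilon}\big(L(t)+\calK(t)\big)=\infty\qquad\text{for every }\epsilon>0.
\end{equation}
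We know of no other proof of this result. Our purpose is to give a simpler one, which also yields a slightly stronger statement.

\begin{thm}\label{thm:main}
Let $\Gamma_0$ be a $C^{2,\gamma}$ interface, $0<\gamma<1$, that is symmetric about some vertical line and is not a horizontal line. There is a constant $C_*$, depending only on $\Gamma_0$, such that the corresponding solution of \eqref{eq:ST} in the unstable regime satisfies
\begin{equation}\label{eq:main}
\big|\{t\ge0:\ L(t)+\calK(t)\le\lambda\}\big|\le C_*\lambda^{17}\qquad\text{for every }\lambda>0.
\end{equation}
In particular, $\limsup_{t\to\infty}t^{-1/17}(L(t)+\calK(t))>0$, and \eqref{eq:old} holds.
\end{thm}

\begin{rmk}
The only horizontal line that is symmetric about the origin is $\{x_2=0\}$, so Theorem \ref{thm:main} contains \cite[Theorem 1.1]{GGHSY}. It removes the central symmetry from the hypotheses and the loss of $\epsilon$ from the conclusion.
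\end{rmk}

As in \cite{GGHSY}, we work with the potential energy $E$, which is increasing and is at most a multiple of $L^2$. Potential energy was used earlier to prove growth by Kiselev \& Yao \cite{KY}, Kiselev, Park \& Yao \cite{KPY} and Park \cite{Park}. We also take three further ideas from \cite{GGHSY}. The first is that $E'$ is bounded below once each fluid contains a disk centered at one common height; a similar duality argument appears in \cite[Lemma 4.1]{Park}. The second is that the interface meets an axis of symmetry only once. The third is that a thin neighborhood of the interface cannot carry all of the energy. Each of these facts takes a few lines and is proved below.

The difficulty is to find the two disks, and this is where our argument differs. In \cite{GGHSY}, one selects an extremal height and builds many long, disjoint arcs of the interface through it. This requires a slope estimate obtained by bootstrap, a lower bound on the length of each arc, and a proof that the arcs are distinct (Propositions 3.5 and 3.6 and Lemmas 3.8 and 3.9 there). We construct no such arcs. If a horizontal line stays close to the interface, the pigeonhole principle gives one short arc near the axis whose chord has slope at most $1$. By Rolle's theorem and the curvature bound, the interface then crosses the axis nearby (Lemma \ref{lem:pigeon}). The two disks are obtained from the connectedness of a half-line. Measuring the energy from the height of the crossing point makes the central symmetry unnecessary, and a single integration in time replaces the case analysis on the growth of $L$.

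The article is organized as follows. Section \ref{sec:prelim} collects the facts we need about the symmetry and the energy, and Section \ref{sec:growth} proves Theorem \ref{thm:main}. The only result used without proof is the well-posedness of the problem.

\section{Preliminaries on the Stokes-Transport System}\label{sec:prelim}

Integrals are taken over $\T\times\R$ unless otherwise indicated, and $c,C$ denote positive universal constants that may change from line to line.

\subsection{Weak Formulation}

Let $\rho_s(x):=\sgn x_2$, so that $\rho-\rho_s$ is bounded and compactly supported. In terms of the stream function, \eqref{eq:ST} reads
\begin{equation}\label{eq:stream}
\p_t\rho+\nabla\cdot(u\rho)=0,\qquad u=(-\p_2\psi,\p_1\psi),\qquad \Delta^2\psi=\p_1\rho,
\end{equation}
in the sense of distributions. Here $\psi\in H^3(\T\times\R)$ is obtained by applying to $\rho-\rho_s$ the Fourier multiplier $ik/(k^2+\xi^2)^2$, $(k,\xi)\in\Z\times\R$, which is taken to be zero for $k=0$. Thus
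\begin{equation}\label{eq:weak}
\int\Delta\psi\,\Delta\varphi\,dx=\int(\rho_s-\rho)\,\p_1\varphi\,dx\qquad\text{for all }\varphi\in H^2(\T\times\R).
\end{equation}
The solution referred to in Theorem \ref{thm:main}, and in \cite{GGHSY}, is provided by the following result.

\begin{thm}[\cite{GGS1,GGS2}]\label{thm:gwp}
For every $C^{2,\gamma}$ interface $\Gamma_0$, the interface problem for \eqref{eq:stream} has a unique global solution. The curve $\Gamma_t$ is a $C^{2,\gamma}$ interface for all $t\ge0$, and it depends continuously on $t$ in the $C^2$ topology.
\end{thm}

The system is invariant under translations, and raising $\Gamma_0$ by $b$ adds $4\pi b$ to $\int(\rho_s-\rho_0)\,dx$, where $\rho_0:=\rho(\cdot,0)$. We therefore assume from now on that $\Gamma_0$ is as in Theorem \ref{thm:main}, that it is symmetric about $\{x_1=0\}$, and that
\begin{equation}\label{eq:mass}
\int(\rho_s-\rho_0)\,dx=0.
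\end{equation}

\subsection{Symmetry}

The symmetry enters the proof only through the next lemma.

\begin{lem}\label{lem:axis}
For each $t\ge0$, the interface $\Gamma_t$ meets $\{x_1=0\}$ at exactly one point $(0,a(t))$.
\end{lem}

\begin{proof}
Let $R(x_1,x_2):=(-x_1,x_2)$. If $(\rho,\psi)$ solves \eqref{eq:stream}, so does $(\rho\circ R,-\psi\circ R)$. By uniqueness, $R\Gamma_t=\Gamma_t$. In the arclength parametrization, $R$ thus acts on $\Gamma_t$ as an isometry of a circle. Its fixed points are the points of $\Gamma_t$ on the two lines $\{x_1=0\}$ and $\{x_1=\pi\}$. Since $\Gamma_t$ meets every vertical line, this isometry is not the identity, and it has a fixed point on each of the two lines. An isometry of a circle other than the identity has at most two fixed points, so there is exactly one on each line.
\end{proof}

\subsection{The Potential Energy}

Following \cite{GGHSY}, we define the potential energy and the dissipation by
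\[
E(t):=\int x_2\,(\rho_s-\rho)\,dx,\qquad \delta(t):=\|\Delta\psi\|_{L^2}^2.
\]
The first integrand is nonnegative, and it vanishes almost everywhere only if $\rho=\rho_s$. Hence $E(0)>0$. We also introduce the set
\[
W(t):=\big(\Omega^-(t)\cap\{x_2>a(t)\}\big)\cup\big(\Omega^+(t)\cap\{x_2<a(t)\}\big),
\]
which consists of the light fluid above the crossing point and the heavy fluid below it.

\begin{lem}\label{lem:energy}
For all $t\ge0$ we have $E'(t)=\delta(t)$ and
\begin{equation}\label{eq:Ebound}
E(0)\le E(t)\le 2\int_{W(t)}|x_2-a(t)|\,dx\le4\pi L(t)^2.
\end{equation}
\end{lem}

\begin{proof}
Let $\chi\in C_c^\infty(\R)$. Since $u_2=\p_1\psi$ has zero mean on horizontal lines, the transport equation gives
\[
\frac{d}{dt}\int\chi(x_2)(\rho_s-\rho)\,dx=-\int\chi'(x_2)\,\rho\,u_2\,dx=\int\chi'(x_2)(\rho_s-\rho)\,\p_1\psi\,dx.
\]
On a bounded time interval, $\rho_s-\rho$ is supported in a fixed horizontal strip. Taking $\chi=x_2$ on this strip and using \eqref{eq:weak} with $\varphi=\psi$, we get $E'=\delta\ge0$. Taking $\chi=1$ on the strip, we see that \eqref{eq:mass} persists in time. Consequently,
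\[
E=\int(x_2-a)(\rho_s-\rho)\,dx\le\int\big(|x_2-a|-(x_2-a)\rho\big)\,dx=2\int_W|x_2-a|\,dx.
\]
Finally, $\Gamma_t$ lies in the strip $\{|x_2-a|\le L\}$, hence so does $W$. This gives the last inequality in \eqref{eq:Ebound}.
\end{proof}

\section{Growth of the Length or the Curvature of the Interface}\label{sec:growth}

\subsection{Notation and Outline}

Until Section \ref{sec:end} we fix $t$ and $\lambda$ with $L(t)+\calK(t)\le\lambda$, and we omit $t$ from the notation. Note that $\lambda\ge L\ge2\pi$. Set
\begin{equation}\label{eq:scales}
\theta:=\min\Big\{E(0),\frac1{25}\Big\},\qquad r:=\frac\theta\lambda,\qquad \sigma:=\frac{r^2}{4\lambda},
\end{equation}
so that $\sigma<r<\frac1{100}$. The heights at which each fluid contains a closed disk of radius $\sigma$ form the open sets
\[
H^\pm:=\{x_2:\ x\in\Omega^\pm,\ \dist(x,\Gamma)>\sigma\}\subset\R.
\]
We show first that $H^+$ and $H^-$ cover all heights except those close to $a$, and next that $\delta$ is bounded below if they intersect. The energy will then force them to intersect.

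\subsection{Two Lemmas on Disks}

\begin{lem}\label{lem:pigeon}
If $y\notin H^+\cup H^-$, then $|y-a|\le5r$.
\end{lem}

\begin{proof}
Let $z:\R/L\Z\to\Gamma$ be an arclength parametrization. The points
\[
P_j:=(4\sigma j,\,y),\qquad j=0,1,\dots,\lfloor\lambda/r\rfloor,
\]
lie on the segment $[0,r]\times\{y\}$. By hypothesis, for each $j$ there is $s_j$ with $|z(s_j)-P_j|\le\sigma$. These parameters are distinct, and there are more than $L/r$ of them on a circle of length $L$. Hence two of them have representatives with $s_i<s_j<s_i+r$. All the points considered below lie within distance $6r$ of $(0,y)$, so we may compute in planar coordinates.

The chord $v:=z(s_j)-z(s_i)$ satisfies $|v_1|\ge2\sigma\ge|v_2|$. Rolle's theorem, applied to $v_1z_2-v_2z_1$, gives $s_*\in(s_i,s_j)$ such that $\dot z(s_*)$ is parallel to $v$. Thus $|\dot z_1(s_*)|\ge1/\sqrt2$. Since $|\ddot z|\le\lambda$ and $r\lambda\le\frac1{25}$, it follows that
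\[
|\dot z_1(s)|\ge\frac1{\sqrt2}-5r\lambda>\frac12\qquad\text{whenever }|s-s_i|\le4r.
\]
As $|z_1(s_i)|\le r+\sigma\le2r$, the function $z_1$ vanishes at some $s$ with $|s-s_i|\le4r$. By Lemma \ref{lem:axis}, $z(s)=(0,a)$. Therefore $|a-y|\le4r+\sigma\le5r$.
\end{proof}

The next estimate is that of \cite[Lemma 3.1]{GGHSY}. We prove it with a test function that requires no explicit computation.

\begin{lem}\label{lem:disks}
If $H^+\cap H^-\neq\varnothing$, then $\delta\ge c\,\sigma^5$.
\end{lem}

\begin{proof}
There are disks $B_\sigma(q^\pm)\subset\Omega^\pm$ whose centers have the same height $y$. Fix $\eta\in C_c^\infty(B_1(0))$ with integral $1$, and define
\[
f(x):=\eta\Big(\frac{x-q^-}{\sigma}\Big)-\eta\Big(\frac{x-q^+}{\sigma}\Big),\qquad
\varphi(x):=\int_0^{x_1}f(\tau,x_2)\,d\tau,
\]
where $f$ is extended periodically in $x_1$. Since $f$ has zero mean on every horizontal line, $\varphi$ is a smooth function on $\T\times\R$, supported in $\{|x_2-y|\le\sigma\}$. We have $\p_1^2\varphi=\p_1f=O(\sigma^{-1})$, while $\p_2^2\varphi$ is the integral of $\p_2^2f=O(\sigma^{-2})$ over a set of length at most $4\sigma$. Hence $|\Delta\varphi|\le C\sigma^{-1}$ and $\|\Delta\varphi\|_{L^2}\le C\sigma^{-1/2}$. As $\int\rho_sf\,dx=0$, identity \eqref{eq:weak} yields
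\[
2\sigma^2=\int(\rho_s-\rho)f\,dx=\int\Delta\psi\,\Delta\varphi\,dx\le C\delta^{1/2}\sigma^{-1/2}.\qedhere
\]
\end{proof}

\subsection{A Lower Bound for the Dissipation}

\begin{lem}[Key Lemma]\label{lem:key}
If $L(t)+\calK(t)\le\lambda$, then $\delta(t)\ge c\,\theta^{10}\lambda^{-15}$.
\end{lem}

\begin{proof}
Since $\sigma=\theta^2/(4\lambda^3)$, by Lemma \ref{lem:disks} it suffices to show that $H^+$ and $H^-$ intersect. Suppose that they are disjoint. By Lemma \ref{lem:pigeon}, these two open sets cover the half-line $(a+5r,\infty)$. This half-line is connected and meets $H^+$, which contains all large heights, so it does not meet $H^-$. In the same way, $(-\infty,a-5r)$ does not meet $H^+$. In other words,
\[
W\subset\{|x_2-a|\le5r\}\cup\{\dist(x,\Gamma)\le\sigma\}.
\]
Cutting $\Gamma$ into at most $2\lambda/\sigma$ arcs of length at most $\sigma$, we can cover the last set by as many closed disks of radius $2\sigma$. Its area is thus at most $8\pi\lambda\sigma=2\pi r^2$. Since $|x_2-a|\le\lambda$ on $W$, we obtain from \eqref{eq:Ebound}
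\[
\theta\le E(0)\le2\int_W|x_2-a|\,dx\le100\pi r^2+4\pi\lambda r^2\le63\lambda r^2=\frac{63\,\theta^2}{\lambda}<\theta,
\]
where we used $\lambda\ge2\pi$ and $0<\theta\le\frac1{25}$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $S_\lambda:=\{t\ge0:\ L(t)+\calK(t)\le\lambda\}$. This set is closed, and we may assume that it is nonempty. For any $T\in S_\lambda$, Lemmas \ref{lem:key} and \ref{lem:energy} give
\[
c\,\theta^{10}\lambda^{-15}\,\big|S_\lambda\cap[0,T]\big|\le\int_0^T\delta(t)\,dt\le E(T)\le4\pi\lambda^2.
\]
Taking the supremum over $T\in S_\lambda$ proves \eqref{eq:main} with $C_*=C\theta^{-10}$.

Now let $T>0$ be arbitrary, and choose $\lambda$ so that $C_*\lambda^{17}=T/2$. By \eqref{eq:main}, the interval $[T,2T]$ is not contained in $S_\lambda$. Hence it contains a time $t$ with
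\[
L(t)+\calK(t)>\lambda\ge\Big(\frac{t}{4C_*}\Big)^{1/17}.
\]
Letting $T\to\infty$ gives $\limsup_{t\to\infty}t^{-1/17}(L(t)+\calK(t))>0$, and \eqref{eq:old} follows.
\end{proof}

\end{document}
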